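\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F_2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\vol}{vol}

\title[Sphere packings and the Cahn--Hilliard equation]{Sphere packings and multiplicity of solutions for the Van der Waals--Cahn--Hilliard equation with volume constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the volume-constrained Van der Waals--Cahn--Hilliard equation on a closed Riemannian $N$-manifold has at least $\eps^{-N-2+o(1)}$ solutions as $\eps\to0$, and at least $\exp(c|\log\eps|^N)$ solutions if they are all nondegenerate. The only restriction on the volume is that the fraction occupied by one of the two phases be less than the sphere packing density of $\R^N$. In dimensions two, three and four this covers every volume. The proof applies Lusternik--Schnirelman and Morse theory to dense configurations of droplets.
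\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Van der Waals--Cahn--Hilliard equation \eqref{eq:P} describes the equilibria of a mixture of two phases, separated by a layer of width $\eps$, when the amount $V$ of one phase is prescribed. Its energy approximates the perimeter as $\eps\to0$, which links the equation to the isoperimetric problem and to hypersurfaces of constant mean curvature.

Benci, Nardulli, Osorio Acevedo and Piccione \cite{BNOP} (see also \cite{BCNOP}) proved that on a closed manifold $M$, for small $V$ and then small $\eps$, there are at least $\cat(M)+1$ solutions. In the nondegenerate case they found at least $2P_1(M)-1$, where $P_1(M)$ is the sum of the Betti numbers. Their \emph{photography method} embeds $M$ in a sublevel of the energy by placing one droplet at each point. It has been extended to systems \cite{ACNPR,ACNPP} and to manifolds with boundary \cite{CNOOP}; see the survey \cite{ANP}. These results need small volume, and their bounds do not depend on $\eps$. The introduction of \cite{BNOP} suggests that there might be infinitely many solutions for small $\eps$ and arbitrary volume. We consider this question in the following form: \emph{for every $V\in\left]0,\vol_g(M)\right[$, does the number of solutions tend to infinity as $\eps\to0$?}

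Two kinds of partial answers are available. When the potential is symmetric and $V$ is half of the total volume, the symmetry $u\mapsto1-u$ produces many solutions; see \cite{MZ}, and \cite{GG,Smith} for the unconstrained equation. In Euclidean domains, Bates and Fusco \cite{BF} and Wei and Winter \cite{WW2} constructed solutions with any fixed number of spikes when the mean value is metastable, that is, lies where the potential is convex. For the related Lin--Ni--Takagi problem, which has no constraint, Ao, Wei and Zeng \cite{AWZ}, improving on \cite{LNW}, obtained a solution with $k$ spikes for each $k\le c\eps^{-N}$.

We answer the question affirmatively in dimensions $2$, $3$ and $4$, for every metric and every $C^2$ double well potential, symmetric or not. In higher dimensions we answer it when one phase occupies a fraction of the volume below the sphere packing density. The number of solutions that we find grows faster than $\eps^{-N}$, and faster than every power of $1/\eps$ in the nondegenerate case. For $N\ge5$ an interval of volumes around one half remains open.

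The solutions consist of many nearly round droplets, which together carry the prescribed volume. We reduce the problem to a function of their centers. Droplets attract each other, so we look for critical points near the \emph{maximum} of this function, as in \cite{GW,LNW,AWZ}. The main point is to keep these critical points away from collisions, although the droplets fill a definite fraction of $M$ and there may be no hole in which to put another one. Below the packing density, some ball can always be repacked so as to hold one more droplet, and moving a colliding droplet there raises the energy. We prove this by taking maxima and minima of functions, so that no expansion of the interaction is needed. Max--min schemes of a similar kind appear in \cite{CPS}. The same repacking frees a large ball in which many droplets move at almost no cost. We then photograph the configuration space of these droplets, and the classifying map of their labellings plays the role of the barycenter map of \cite{BNOP}. Configuration spaces were used for a fixed number of peaks in \cite{CM}, and the use of the labelling cover to bound a category goes back to Smale \cite{Smale} and Vassiliev \cite{Vas}.

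Section~\ref{sec:main} states the results, and Section~\ref{sec:droplet} studies one droplet in $\R^N$. The proof of the main theorem occupies Section~\ref{sec:photo}. Section~\ref{sec:rest} discusses the volumes that are not covered.

\section{Formulation of the problem and main results}\label{sec:main}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $N\ge2$. Given $\eps,V>0$, we look for pairs $(u,\lambda)\in C^2(M)\times\R$ such that
\begin{equation}\label{eq:P}
-\eps\Delta u+\tfrac1\eps W'(u)=\lambda,\qquad \int_Mu\,\mathrm dv_g=V .
\end{equation}
A solution is \emph{nondegenerate} if $v=0$ is the only function with zero mean for which $-\eps\Delta v+\frac1\eps W''(u)v$ is constant. Our only assumption on the potential is
\begin{itemize}
\item[\textbf{(W)}] $W\in C^2(\R)$ is positive on $\left]0,1\right[$, $W$ and $W'$ vanish at $0$ and at $1$, and $W''(0),W''(1)>0$.
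\end{itemize}
This follows from assumption (a) of \cite{BNOP}. No growth condition is needed, because all functions below take values in a small neighborhood of $[0,1]$.

Let $\Theta_N$ be the sphere packing density of $\R^N$, that is, the supremum of the densities of periodic packings by equal balls.

\begin{theorem}\label{thm:main}
Let $W$ satisfy \emph{(W)}, and let $m=V/\vol_g(M)\in\left]0,1\right[$ satisfy
\[
\min\{m,1-m\}<\Theta_N .
\]
For every $\delta>0$ there is $\eps^*>0$ such that, for all $\eps\in\left]0,\eps^*\right[$, Problem \eqref{eq:P} has at least
\[
\eps^{-N-2+\delta}
\]
distinct solutions. If for such an $\eps$ all solutions are nondegenerate, then there are at least $\exp\big(c_N|\log\eps|^N\big)$ of them, where $c_N>0$ depends only on $N$.
\end{theorem}

The lattices $A_2$, $A_3$ and $D_4$ give packings of density $\pi/\sqrt{12}$, $\pi/\sqrt{18}$ and $\pi^2/16$ respectively \cite{CS}. These numbers exceed $\frac12$, so we obtain:

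\begin{corollary}\label{cor:all}
If $N\in\{2,3,4\}$, the conclusions of Theorem~\ref{thm:main} hold for every $V\in\left]0,\vol_g(M)\right[$.
\end{corollary}

The growth of the number of solutions is not an effect of isometries of $M$. Among the solutions that we construct, the number of droplets takes $\eps^{-N+o(1)}$ different values.

\subsection*{Notations and terminology}
Replacing $u$ by $1-u$ and $W(s)$ by $W(1-s)$ if necessary, we assume $m<\Theta_N$. The letters $c,C$ denote positive constants that depend only on $(M,g)$, $W$ and $m$, and may change from line to line. We write $\|\cdot\|$ for the $L^2$ norm and $B_R$ for the Euclidean ball of radius $R$ about the origin. A radial function and its profile have the same name. We fix $s_0\in\left]0,\frac14\right[$ such that $W''\ge c$ within distance $s_0$ of $\{0,1\}$.

\section{Euclidean preliminaries}\label{sec:droplet}

Large droplets and their spectrum have been studied in \cite{AF,WW1}. We give proofs, because we need uniform estimates for a potential that is only $C^2$. We use the following consequence of the maximum principle, with barrier $\cosh(cr)$, and of interior gradient estimates. If $\Delta h=Ph$ in a ball $B(p,R)$, with $R\ge1$ and $c\le P\le C$, then
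\begin{equation}\label{eq:decay}
|h(p)|+|\nabla h(p)|\le Ce^{-cR}\sup|h| .
\end{equation}
The same holds in the nearly Euclidean geodesic balls of Section~\ref{sec:photo}.

For small $\mu>0$ let $\alpha_\mu$ and $\beta_\mu$ be the solutions of $W'=\mu$ near $0$ and near $1$, and put
\[
F_\mu(s)=W(\alpha_\mu+s)-W(\alpha_\mu)-\mu s .
\]
Then $F_\mu(s)\ge cs^2$ for $|s|\le s_0/2$, and $F_\mu(\beta_\mu-\alpha_\mu)=-\mu+O(\mu^2)$. Let $q$ be the solution of $q'=-\sqrt{2W(q)}$ with $q(0)=\frac12$.

\begin{lemma}\label{lem:U}
For small $\mu>0$ there is a radial solution of $-\Delta U+W'(U)=\mu$ in $\R^N$ with $\alpha_\mu<U<\beta_\mu$, with $U'<0$ for $r>0$, and with $U(\rho)=\frac12$ for some $\rho$, such that:
\begin{enumerate}[(i)]
\item $c\le\mu\rho\le C$, and $U(\rho+\cdot)\to q$ in $C^2_{\rm loc}(\R)$ as $\mu\to0$;
\item $|U-\alpha_\mu-(\beta_\mu-\alpha_\mu)\mathbf 1_{\{r<\rho\}}|+|U'|+|U''|\le Ce^{-c|r-\rho|}$;
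\item $\min\{U-\alpha_\mu,-U'\}\ge ce^{-C|r-\rho|}$ for $r\ge\rho/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following result of \cite{BL} for $N\ge3$ and \cite{BGK} for $N=2$. If $f$ is continuous, odd and bounded, $f'(0)<0$, and $\int_0^sf>0$ for some $s>0$, then $-\Delta w=f(w)$ has a positive, radial, nonincreasing solution that decays exponentially together with its gradient. Take $f=-F_\mu'$ on $[0,\beta_\mu-\alpha_\mu]$ and $f=0$ to the right of this interval, and set $U=\alpha_\mu+w$. Uniqueness for the radial ODE gives $U<\beta_\mu$ and $U'<0$ for $r>0$.

The function $e=\frac12U'^2-F_\mu(U-\alpha_\mu)$ satisfies $e'=-(N-1)U'^2/r$ and $e(\infty)=0$. Hence
\begin{equation}\label{eq:e}
0<e(r)\le e(0)=(N-1)\int_0^\infty\frac{U'^2}{r}\,\mathrm dr=-F_\mu(U(0)-\alpha_\mu)\le C\mu .
\end{equation}
It follows that $U(0)\to1$ and $U'^2=2W(U)+O(\mu)$. So $U$ crosses $[s_0,1-s_0]$ on an interval of bounded length, on which $|U'|\ge c$. Now \eqref{eq:e} gives $\rho\ge c/\mu$, and the convergence to $q$ follows from the ODE.

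On the two sides of this interval we apply \eqref{eq:decay} to $\beta_\mu-U$ and to $U-\alpha_\mu$. Together with the equation, this gives (ii). By (ii) and \eqref{eq:e}, $\mu/2-Ce^{-c\rho}\le e(0)\le C/\rho$, which completes (i). Finally, $U-\alpha_\mu$ and $-U'$ are positive solutions of linear equations with bounded coefficients in $\{r\ge1\}$, so (iii) follows from the Harnack inequality.
\end{proof}

Let $T$ be a large parameter. From now on $U$ and $\rho$ are those associated with
\[
\mu_0=T^{-7},\qquad\text{so that}\quad cT^7\le\rho\le CT^7,
\]
and $\alpha_0=\alpha_{\mu_0}$. Let $\chi$ be a radial cutoff function with bounded derivatives, supported in the \emph{shell} $\{|r-\rho|<T\}$ and equal to $1$ for $|r-\rho|\le T-1$. Define
\[
\zeta=\frac{-\chi U'}{\|\chi U'\|},\qquad Z(y)=\sqrt N\,\zeta(y)\frac y{|y|},\qquad a(v)=\int v\zeta,\qquad b(v)=\int vZ\in\R^N .
\]
By Lemma~\ref{lem:U}, $\|\zeta\|_{H^1}+\|\zeta\|_{C^1}\le C$, and both $\int\zeta$ and $-\int U'\zeta$ are at least $c\rho^{(N-1)/2}$. Let $\Pi$ be the $L^2$ orthogonal projection onto the functions of the form $s(\theta)\zeta(r)$, $\theta\in S^{N-1}$. Since $\zeta$ decays exponentially,
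\begin{equation}\label{eq:outer}
\int_{|r-\rho|\ge T/2}v^2\le2\|v-\Pi v\|^2+Ce^{-cT}\|v\|^2 .
\end{equation}
Put $\cQ(v,w)=\int\nabla v\cdot\nabla w+W''(U)vw$.

\begin{lemma}\label{lem:spec}
For large $T$ and all $v\in H^1(\R^N)$,
\begin{gather}
\big\|-\Delta\zeta+W''(U)\zeta+(N-1)\rho^{-2}\zeta\big\|\le C\rho^{-3},\label{eq:quasi}\\
\cQ(v,v)+a(v)^2+|b(v)|^2\ge c\rho^{-2}\|v\|_{H^1}^2+c\|v-\Pi v\|^2 .\label{eq:coer}
\end{gather}
\end{lemma}

\begin{proof}
Differentiating the equation gives $-\Delta U'+W''(U)U'=-(N-1)r^{-2}U'$. With Lemma~\ref{lem:U}(ii), this proves \eqref{eq:quasi}.

We claim that $\cQ(f,f)\ge c\|f\|^2$ for radial $f$ orthogonal to $\zeta$. Otherwise, along a sequence $T\to\infty$ there are such $f$ with $\|f\|=1$ and $\cQ(f,f)\le o(1)$. They are bounded in $H^1$, so a subsequence of $\rho^{(N-1)/2}f(\rho+\cdot)$ converges, locally uniformly and weakly in $H^1_{\rm loc}$, to some $h\in H^1(\R)$ orthogonal to $q'$. Since $W''(U)\ge c$ for $|r-\rho|\ge C$, we have $h\ne0$ and $\int h'^2+W''(q)h^2\le0$. This is impossible: $q'$ has a sign and solves the linearized equation, so the last form is nonnegative and vanishes only on $\R q'$.

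Now write $v=s(\theta)\zeta+w$ with $w=v-\Pi v$, and give $S^{N-1}$ its probability measure. On almost every ray, $w$ is orthogonal to $\zeta$. The claim and \eqref{eq:quasi}, applied on each ray, give
\[
\int v_r^2+W''(U)v^2\ge-\big((N-1)\rho^{-2}+C\rho^{-3}\big)\|s\|^2+c\|w\|^2 .
\]
The numbers $a(v)$ and $b(v)$ are the coefficients of $s$ on the spherical harmonics of degrees $0$ and $1$, and the next eigenvalue of $S^{N-1}$ is $2N$. Using the Cauchy--Schwarz inequality on each ray, we get
\[
\int r^{-2}|\nabla_\theta v|^2\ge\frac{\|\nabla_\theta s\|^2}{(\rho+T)^2}\ge\frac{2N}{(\rho+T)^2}\big(\|s\|^2-a(v)^2-|b(v)|^2\big).
\]
Hence the left side of \eqref{eq:coer} is at least $\rho^{-2}\|s\|^2+c\|w\|^2$. It is also at least $\|\nabla v\|^2-C\|v\|^2$, and \eqref{eq:coer} follows.
\end{proof}

\section{The photography method for packings of droplets}\label{sec:photo}

\subsection{General setup}
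We need two classical results. For the first, see for instance \cite{Chang}. Recall that $\cat_{\mathcal X}(\cS)$ is the least number of open sets, each contractible in $\mathcal X$, that cover $\cS$.

\begin{theorem}\label{thm:LSM}
Let $\Psi$ be a $C^2$ function on a finite-dimensional manifold $\mathcal X$, and let $\cS=\{\Psi\ge t\}$ be compact. Then $\cS$ contains at least $\cat_{\mathcal X}(\cS)$ critical points. If these are nondegenerate and $t$ is a regular value, it contains at least $\dim H_*(\cS;\F)$ of them.
\end{theorem}

Let $\Sigma_n$ be the symmetric group. The inclusions $\Sigma_n\times\Sigma_{n'}\subset\Sigma_{n+n'}$ make $\bigoplus_nH_*(B\Sigma_n;\F)$ an algebra. Suppose that a class $\xi\in H_*(B\Sigma_n;\F)$ is represented by a closed manifold $\mathcal P$ with an $n$-sheeted cover. The Kudo--Araki class $Q_i\xi$ is then represented by $S^i\times_{\mathbb Z_2}(\mathcal P\times\mathcal P)$ with its natural $2n$-sheeted cover. Let $\iota$ generate $H_0(B\Sigma_1;\F)$.

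\begin{theorem}[Nakaoka \cite{Nak}; see also \cite{CLM,GSS}]\label{thm:Nak}
The algebra $\bigoplus_nH_*(B\Sigma_n;\F)$ is the polynomial algebra on $\iota$ and the classes $Q_{i_1}\cdots Q_{i_h}\iota$ with $h\ge1$ and $1\le i_1\le\dots\le i_h$.
\end{theorem}

\subsection{Approximate solutions and their linearization}
We work on $M_\eps=(M,\eps^{-2}g)$, whose volume we denote by $\cV$. With $\mu=\eps\lambda$, Problem \eqref{eq:P} becomes
\begin{equation}\label{eq:R}
-\Delta u+W'(u)=\mu,\qquad\int_{M_\eps}u=m\cV .
\end{equation}
In normal coordinates on a ball of radius $R\le1/(\eps T)$, the metric is Euclidean up to $O(\eps^2R^2)$, and its first derivatives are $O(\eps^2R)$. We choose
\[
T=|\log\eps|^{1/5},\qquad\tau=e^{-T^2},\qquad I=[\mu_0-\tau^2,\mu_0+\tau^2].
\]
All statements below hold for small $\eps$. Note that $e^{CT}\tau$ is smaller than every power of $1/T$, that $e^{-CT^3}=\eps^{o(1)}$, and that $e^{-cT^6}$ is smaller than every power of $\eps$.

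Let $\omega$ be $U-\alpha_0$ multiplied by a cutoff that equals $1$ for $r\le\rho+T^3/2$ and $0$ for $r\ge\rho+T^3$. Then $\int_{\R^N}\omega=(1+o(1))|B_\rho|$. We fix an integer $k$ such that
\begin{equation}\label{eq:k}
\Big|\alpha_0\cV+k\int_{\R^N}\omega-m\cV\Big|\le\tfrac12\tau^2\cV .
\end{equation}
There are $\eps^{-N+o(1)}$ such integers. Each of them satisfies $k|B_\rho|=(m+o(1))\cV$, and in particular $k=\eps^{-N+o(1)}$. All estimates will be uniform in $k$.

Let $\cC_k$ be the compact space of subsets $x=\{x_1,\dots,x_k\}$ of $M_\eps$ with mutual distances at least $2\rho+2T^3$. Let $\cC_k^\circ$ be the open manifold on which all these inequalities are strict. For $x\in\cC_k$ put $r_i=d(\cdot,x_i)$ and
\[
A_x=\alpha_0+\sum_i\omega(r_i),\qquad\zeta_i=\zeta(r_i).
\]
The terms of the sum have disjoint supports, and Lemma~\ref{lem:U} gives
\begin{equation}\label{eq:res}
\|\Delta A_x-W'(A_x)+\mu_0\|_\infty\le Ce^{-cT^3}.
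\end{equation}

For $p\in M_\eps$ let $a_p(v)=a(v\circ\exp_p)$ and $b_p(v)=b(v\circ\exp_p)\in T_pM_\eps$. Thus \emph{these integrals are taken with the Lebesgue measure of $T_pM_\eps$}. Write $a_i,b_i$ when $p=x_i$. Define $\Pi_i$ in the same way, and from now on let $\Pi=\sum_i\Pi_i$. We have $a_i(\zeta_j)=\delta_{ij}$, and $b_i$ vanishes on constants, on $A_x$ and on every $\zeta_j$.

Let $K_x$ be the convex set of Lipschitz functions $u$ such that $|u-A_x|\le\tau$ on $M_\eps$ and $|\nabla(u-A_x)|\le\tau$ on the shells $\{|r_i-\rho|<T\}$. For $\mu\in I$ we consider the penalized energy
\[
J_{x,\mu}(u)=\int_{M_\eps}\Big(\tfrac12|\nabla u|^2+W(u)-\mu u\Big)+\tfrac12\sum_i|b_i(u)|^2 .
\]
Its Euler--Lagrange equation is
\begin{equation}\label{eq:EL}
-\Delta u+W'(u)+\sum_ib_i(u)\cdot Z_i=\mu ,
\end{equation}
where $Z_i$, defined by $b_i(v)=\int_{M_\eps}vZ_i$, is bounded and supported in the $i$-th shell.

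Let $P$ be either $W''(u)$ with $u\in K_x$, or the average of such functions over a segment in $K_x$. Put
\[
\cB(v,w)=\int_{M_\eps}(\nabla v\cdot\nabla w+Pvw)+\sum_ib_i(v)\cdot b_i(w),
\]
and let $L_P$ be the associated operator.

\begin{lemma}\label{lem:lin}
Let $z=\sum_it_i\zeta_i$, and let $v,w\in H^1(M_\eps)$ with $a_i(w)=0$ for all $i$. Then
\begin{gather}
\cB(w,w)\ge c\rho^{-2}\|w\|_{H^1}^2+c\|w-\Pi w\|^2,\label{eq:pos}\\
\Big|\cB(z,v)+(N-1)\rho^{-2}\sum_it_ia_i(v)\Big|\le C\rho^{-3}|t|\,\|v\|_{H^1},\label{eq:neg}
\end{gather}
where $|t|$ is the Euclidean norm. In particular $\cB(z,z)\le-c\rho^{-2}|t|^2$. Moreover $L_P:H^1\to H^{-1}$ is invertible, and
\begin{equation}\label{eq:inv}
\|L_P^{-1}f\|_{H^1}\le C\rho^2\|f\|_{H^{-1}},\qquad\|L_P^{-1}f\|_{C^{1,1/2}}\le T^C\|f\|_\infty .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to prove \eqref{eq:pos} and \eqref{eq:neg} for $P=W''(u)$. In normal coordinates at $x_i$, on the shell,
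\[
W''(u)-W''(U)=\frac{\partial_r\big(W'(u)-W'(U)\big)-W''(u)\,\partial_r(u-U)}{U'} .
\]
We integrate the first term by parts in $r$ and use Lemma~\ref{lem:U}(ii),(iii). For $v_1\in H^1$ and $v_2\in H^1_0$ of the shell, this gives
\begin{equation}\label{eq:pert}
\Big|\int\big(W''(u)-W''(U)\big)v_1v_2\,\mathrm dy\Big|\le e^{CT}\tau\,\|v_1\|_{H^1}\|v_2\|_{H^1}.
\end{equation}
Taking $v_2=\zeta$, using \eqref{eq:quasi} and summing over the shells, we obtain \eqref{eq:neg}.

Choose functions with $\eta_0^2+\sum_{i\ge1}\eta_i^2=1$ and $|\nabla\eta_i|\le CT^{-3}$, where $\eta_i=1$ for $r_i\le\rho+T^3/4$ and $\eta_i=0$ for $r_i\ge\rho+T^3/2$. With $w_i=\eta_iw$ we have
\[
\cB(w,w)=\sum_{i\ge0}\int\big(|\nabla w_i|^2+Pw_i^2\big)+\sum_{i\ge1}|b_i(w_i)|^2-\int\sum_{i\ge0}|\nabla\eta_i|^2w^2 .
\]
On the support of $\eta_0$ we have $P\ge c$. For $i\ge1$, write $w_i^2=\chi w_i^2+(1-\chi)w_i^2$. Use \eqref{eq:pert} on the first part and the uniform continuity of $W''$ on the second. The $i$-th integral then differs from $\cQ(w_i,w_i)$ by at most
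\[
o(\rho^{-2})\|w_i\|_{H^1}^2+o(1)\int_{|r_i-\rho|\ge T-1}w_i^2 .
\]
By \eqref{eq:outer}, this error is absorbed by the right side of \eqref{eq:coer}. Summing over $i$ gives \eqref{eq:pos}, up to the term involving $\nabla\eta_i$. That term is supported outside the shells, so it is at most $CT^{-6}\|w-\Pi w\|^2$ and is absorbed as well.

Every $v\in H^1$ splits as $v=w+z$ with $t_i=a_i(v)$. Then $\|w-z\|_{H^1}\le C\|v\|_{H^1}$, and
\begin{equation}\label{eq:infsup}
\cB(v,w-z)=\cB(w,w)-\cB(z,z)\ge c\rho^{-2}\|v\|_{H^1}^2 .
\end{equation}
As $\cB$ is symmetric, this proves invertibility and the first bound in \eqref{eq:inv}.

For the second bound we use an exponential weight, in the manner of Combes and Thomas. Let $L_Pv=f$, fix $p\in M_\eps$, and put $\psi=\exp(-\rho^{-4}d(\cdot,p))$. Then $|\nabla\psi|\le\rho^{-4}\psi$, and on each shell $\psi$ is constant up to a factor $1+O(\rho^{-3})$. Hence, for all $\phi\in H^1$,
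\[
|\cB(\psi v,\phi)-\cB(v,\psi\phi)|\le C\rho^{-3}\|\psi v\|_{H^1}\|\phi\|_{H^1}.
\]
The first bound now yields $\|\psi v\|_{H^1}\le C\rho^2\|\psi f\|\le T^C\|f\|_\infty$, because balls of radius $R$ in $M_\eps$ have volume at most $CR^N$. So the $L^2$ norm of $v$ on every ball of radius $2\rho$, and therefore every $|b_i(v)|$, is at most $T^C\|f\|_\infty$. Elliptic estimates on unit balls finish the proof.
\end{proof}

\subsection{The reduced energy}

\begin{proposition}\label{prop:red}
For $x\in\cC_k$ and $\mu\in I$, equation \eqref{eq:EL} has exactly one solution $u=u_{x,\mu}$ in $K_x$. It is continuous in $(x,\mu)$, of class $C^1$ on $\cC_k^\circ\times I$, and
\begin{equation}\label{eq:close}
\|u-A_x\|_{C^1}\le T^C\big(|\mu-\mu_0|+e^{-cT^3}\big)\le T^C\tau^2 .
\end{equation}
Moreover:
\begin{enumerate}[(i)]
\item $J_{x,\mu}(v)\ge J_{x,\mu}(u)$ if $v\in K_x$ and $a_i(v)=a_i(u)$ for all $i$;
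\item $J_{x,\mu}(v)\le J_{x,\mu}(u)$ if $v=u+\sum_it_i\zeta_i\in K_x$;
\item $h=u-\alpha_\mu$ is positive, $h\ge e^{-CT^3}$ where $\min_ir_i\le\rho+T^3+1$, and $h+|\nabla h|\le\eps^2$ where $\min_ir_i\ge\rho+T^6/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $\|v\|_{C^1}\le\tau$ put $P_v=\int_0^1W''(A_x+tv)\,\mathrm dt$. Then $A_x+v$ solves \eqref{eq:EL} if and only if
\[
v=L_{P_v}^{-1}\big(\Delta A_x-W'(A_x)+\mu\big).
\]
By \eqref{eq:res} and \eqref{eq:inv}, the right side is a continuous compact map of this $C^1$ ball into itself. Schauder's theorem gives a solution, and it satisfies \eqref{eq:close}. The difference of two solutions in $K_x$ lies in the kernel of some $L_P$, so it vanishes. The dependence on $(x,\mu)$ follows from uniqueness and the implicit function theorem in $W^{2,2N}$. Statements (i) and (ii) follow from Taylor's formula and Lemma~\ref{lem:lin}.

By \eqref{eq:close} and Lemma~\ref{lem:U}, $h\ge ce^{-CT}$ where $\min_ir_i\le\rho+2T$. Where $\min_ir_i>\rho+T$, the penalty term vanishes and $\Delta h=Ph$ with $c\le P\le C$. The maximum principle gives $h>0$. The Harnack inequality along the geodesics issuing from $x_i$ gives the lower bound, and \eqref{eq:decay} gives the upper bound.
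\end{proof}

We now impose the volume constraint.

\begin{lemma}\label{lem:mass}
We have $\partial_\mu\int u_{x,\mu}\le-\cV$ on $I$. There is a unique $\mu(x)$ in the interior of $I$ such that $\int u_{x,\mu(x)}=m\cV$.
\end{lemma}

\begin{proof}
The function $v=\partial_\mu u_{x,\mu}$ solves $L_Pv=1$ with $P=W''(u_{x,\mu})$, so $\|v\|_{H^1}\le C\rho^2\cV^{1/2}$. Split $v=w+z$ as in \eqref{eq:infsup}. Testing with $\sum_i\zeta_i$, and using \eqref{eq:neg} and $\cV\le Ck\rho^N$, we find
\[
ck\rho^{(N-1)/2}\le\int\sum_i\zeta_i\le C\rho^{-2}\sqrt k\,|t|+Ck\rho^{N/2-1}.
\]
Hence $|t|^2\ge ck\rho^{N+3}\ge c\rho^3\cV$, and $\cB(z,z)\le-c\rho\cV$. Testing with $w-z$ gives
\[
\int v=2\int w-\cB(w,w)+\cB(z,z).
\]
Since $a_i(w)=0$, each $\Pi_iw$ has zero Lebesgue integral in normal coordinates. Therefore
\[
\Big|\int w\Big|\le\cV^{1/2}\big(\|w-\Pi w\|+C\eps^2\rho^2\|w\|\big),
\]
and \eqref{eq:pos} gives $2\int w-\cB(w,w)\le C\cV$. Thus $\int v\le(C-c\rho)\cV\le-\cV$.

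Finally, \eqref{eq:k} and \eqref{eq:close} give $|\int u_{x,\mu_0}-m\cV|<\tau^2\cV$, and the second claim follows.
\end{proof}

Put $u_x=u_{x,\mu(x)}$ and $G(x,\mu)=J_{x,\mu}(u_{x,\mu})$. Since $\partial_\mu G=-\int u_{x,\mu}$, the function $\mu\mapsto G(x,\mu)+\mu m\cV$ is strictly convex, with minimum at $\mu(x)$. The \emph{reduced energy} is the continuous function
\begin{equation}\label{eq:Psi}
\Psi(x)=\min_{\mu\in I}\big\{G(x,\mu)+\mu m\cV\big\},\qquad x\in\cC_k .
\end{equation}

\begin{proposition}\label{prop:crit}
The function $\Psi$ is $C^2$ on $\cC_k^\circ$. If $x$ is a critical point, then $(u_x,\mu(x))$ solves \eqref{eq:R}; if this solution is nondegenerate, so is $x$. Distinct critical points, for the same or for different $k$, give distinct solutions.
\end{proposition}

\begin{proof}
Freeze $u=u_x$, and differentiate the vector field $p\mapsto b_p(u)$ under the integral sign. By \eqref{eq:close}, for $d(p,x_i)\le\sqrt\tau$ its covariant derivative is
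\begin{equation}\label{eq:Db}
\int Z\otimes\nabla U+o(1)=\Big(N^{-1/2}\int U'\zeta\Big)\mathrm{Id}+o(1),
\end{equation}
which is negative definite. Let $D_i$ be its value at $x_i$. Because $u_x$ and $\mu(x)$ are stationary,
\[
\mathrm d\Psi(x)[\xi]=\sum_i\langle b_i(u_x),D_i\xi_i\rangle .
\]
This is $C^1$ in $x$, since $Z\in C^2$. It vanishes exactly when all $b_i(u_x)$ vanish, and then \eqref{eq:EL} reduces to \eqref{eq:R}.

Let $\xi$ be in the kernel of the Hessian at a critical point, and denote by a dot the derivative along $\xi$. The total derivative of each $b_i(u_x)$ vanishes, that is, $b_i(\dot u)+D_i\xi_i=0$. Differentiating \eqref{eq:EL} and the constraint gives $-\Delta\dot u+W''(u)\dot u=\dot\mu$ and $\int\dot u=0$. If the solution is nondegenerate, then $\dot u=0$, and so $\xi=0$.

By \eqref{eq:close} and Lemma~\ref{lem:U}, $u_x$ is radially decreasing on each shell. So $\{u_x>\frac12\}$ has exactly $k$ components, and the $i$-th lies between $B(x_i,\rho-\tau)$ and $B(x_i,\rho+\tau)$. Suppose that $x,x'$ are critical and $u_x=u_{x'}=u$. Then they have the same cardinality, and after relabelling $d(x_i,x_i')\le2\tau$. The field $b_p(u)$ vanishes at $x_i$ and at $x_i'$, so \eqref{eq:Db} forces $x_i=x_i'$.
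\end{proof}

\subsection{Moving droplets}
Call a point of a configuration \emph{isolated} if its distance from all the other points is at least $2\rho+2T^6$. The next estimate is the main step. Its error depends on the number of droplets that move, and not on their total number.

\begin{proposition}\label{prop:move}
Let $x,x'\in\cC_k$ satisfy $x_i=x_i'$ for $i>j$, and suppose that $x_1',\dots,x_j'$ are isolated in $x'$. Then
\[
\Psi(x')\ge\Psi(x)-jT^C\eps^2 .
\]
If in addition $j\ge1$ and $d(x_1,x_i)=2\rho+2T^3$ for some $i$, then
\[
\Psi(x')\ge\Psi(x)+e^{-CT^3}-jT^C\eps^2 .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:Psi} it suffices to prove the same inequalities for $G(\cdot,\mu)$, for each $\mu\in I$. Primes refer to $x'$. Put $\cE(f)=\int\frac12|\nabla f|^2+F_\mu(f)$. Then
\begin{equation}\label{eq:JE}
J_{x,\mu}(\alpha_\mu+f)=\cV\big(W(\alpha_\mu)-\mu\alpha_\mu\big)+\cE(f)+\tfrac12\sum_i|b_i(f)|^2 .
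\end{equation}

\emph{Matching the amplitudes.} Let $t_i=a_i(u_{x,\mu})-a_i'(u_{x',\mu})$. Since $a_i(A_x)=a_i'(A_{x'})$, \eqref{eq:close} gives $|t_i|\le T^C\tau^2$. Put
\[
f=u_{x',\mu}+\sum_it_i\zeta_i'-\alpha_\mu .
\]
By Proposition~\ref{prop:red}(ii),
\begin{equation}\label{eq:up}
J_{x',\mu}(\alpha_\mu+f)\le G(x',\mu).
\end{equation}
The correction is supported in the shells, where $u_{x',\mu}-\alpha_\mu\ge ce^{-CT}$. Hence $f$ also satisfies the bounds of Proposition~\ref{prop:red}(iii).

\emph{Cutting and transplanting.} For $1\le l\le j$, let $f_l$ be $f$ times a cutoff that equals $1$ for $r_l'\le\rho+T^6/2$ and $0$ for $r_l'\ge\rho+T^6$. Put $f_0=f-\sum_{l\ge1}f_l\ge0$. By isolation, $f+|\nabla f|\le\eps^2$ wherever a cutoff varies. Move $f_l$ from $x_l'$ to $x_l$ using normal coordinates and a linear isometry of the tangent spaces. Call the result $\tilde f_l$, and put $\tilde f_0=f_0$. Each cut and each move changes the energy by at most $T^C\eps^2$, so
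\begin{equation}\label{eq:cut}
\sum_{l=0}^j\cE(\tilde f_l)\le\cE(f)+jT^C\eps^2 .
\end{equation}

\emph{Pasting.} Let $g_l=\max\{\tilde f_0,\dots,\tilde f_l\}$. Each $\tilde f_l$ is uniformly within $T^C\tau^2$ of a function $\omega_l$, where $\omega_l=\omega(r_l)$ for $l\ge1$ and $\omega_0=\sum_{i>j}\omega(r_i)$. The $\omega_l$ are nonnegative, have disjoint supports, and add up to $A_x-\alpha_0$. Also $\omega(r_i)\ge ce^{-CT}$ on $B(x_i,\rho+T)$. So on this ball $g_j$ equals the piece that carries the $i$-th droplet. It follows that $\alpha_\mu+g_j\in K_x$ and that, for every $i$,
\[
a_i(\alpha_\mu+g_j)=a_i'(\alpha_\mu+f)=a_i(u_{x,\mu}),\qquad|b_i(g_j)|=|b_i'(f)| .
\]
By Proposition~\ref{prop:red}(i), \eqref{eq:JE} and \eqref{eq:up},
\begin{equation}\label{eq:comp}
G(x,\mu)\le J_{x,\mu}(\alpha_\mu+g_j)\le G(x',\mu)+\cE(g_j)-\cE(f).
\end{equation}

The identity $\cE(\max\{v,w\})+\cE(\min\{v,w\})=\cE(v)+\cE(w)$ gives
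\[
\cE(g_j)=\sum_{l=0}^j\cE(\tilde f_l)-\sum_{l=1}^j\cE(h_l),\qquad h_l=\min\{g_{l-1},\tilde f_l\}.
\]
Since the $\omega_l$ have disjoint supports, $0\le h_l\le T^C\tau^2$. Hence $\cE(h_l)\ge c\|h_l\|^2\ge0$. With \eqref{eq:cut} and \eqref{eq:comp}, this proves the first inequality.

Suppose now that $d(x_1,x_i)=2\rho+2T^3$. These two droplets belong to different pieces $\tilde f_{l'}$ and $\tilde f_l$, with $l'<l$. By Proposition~\ref{prop:red}(iii), both pieces are at least $e^{-CT^3}$ on the unit ball about the midpoint of $x_1$ and $x_i$. Thus $\cE(h_l)\ge e^{-CT^3}$, which proves the second inequality.
\end{proof}

The next lemma is the only place where the hypothesis $m<\Theta_N$ is used.

\begin{lemma}\label{lem:room}
There is $\kappa\in\left]0,1\right[$ with the following property. Let $\kappa^{-2}\rho\le R\le1/(\eps T)$, and let $x\subset M_\eps$ have at most $k$ points. Then there are $p\in M_\eps$ and a set $S\subset B(p,R-3\rho)\setminus B(p,\kappa R+3\rho)$, with mutual distances at least $2\rho+2T^6$, such that
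\[
\#\big(x\cap B(p,R)\big)<\#S,\qquad\#\big(x\cap B(p,R)\big)\le(R/\rho)^N .
\]
\end{lemma}

\begin{proof}
The average of $\#(x\cap B(p,R))$ over $p\in M_\eps$ is at most
\[
(1+o(1))\,k|B_R|/\cV=(m+o(1))(R/\rho)^N .
\]
Choose $p$ at which this average is not exceeded. Fix a periodic packing of density $\Theta>m$, and dilate it so that its balls have radius $(1+\kappa)\rho$. As $\rho\le\kappa^2R$, at least $(\Theta-C\kappa)(R/\rho)^N$ of its centers lie in $B_{R-3\rho}\setminus B_{\kappa R+3\rho}$. Fix $\kappa$ with $\Theta-C\kappa>m$, and let $S$ be the image of these centers under $\exp_p$. This map changes distances in $B_R$ by a factor $1+o(1)$, and $T^6=o(\rho)$, so $S$ is separated as required.
\end{proof}

\begin{corollary}\label{cor:int}
The space $\cC_k$ is nonempty, and there is $\gamma\ge e^{-CT^3}$ such that $\Psi\le\max\Psi-\gamma$ on $\cC_k\setminus\cC_k^\circ$.
\end{corollary}

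\begin{proof}
Take $R=\kappa^{-2}\rho$. If a $(2\rho+2T^3)$-separated set has at most $k$ points, replacing its points in $B(p,R)$ by $S$ gives a larger such set. Hence $\cC_k\ne\emptyset$.

Let $x\in\cC_k$ with $d(x_1,x_2)=2\rho+2T^3$. Move $x_1$ and all points of $x\cap B(p,R)$ to distinct points of $S$. At most $\kappa^{-2N}+1$ points move, and they become isolated. The second inequality of Proposition~\ref{prop:move} gives the claim.
\end{proof}

\subsection{The photography map}
Fix $t\in\left]\max\Psi-\gamma,\max\Psi-\gamma/2\right]$. By Corollary~\ref{cor:int}, $\cS=\{\Psi\ge t\}$ is a compact subset of $\cC_k^\circ$. Fix $\delta\in\left]0,1\right]$ and put
\[
R=\rho\,\eps^{-(2-\delta)/N}.
\]
Let $Y_n$ be the space of $n$-point subsets of $B_{\kappa R}\subset\R^N$ with mutual distances at least $4\rho$.

\begin{proposition}\label{prop:photo}
For every $n\le\eps^{-2+\delta}$ there are $p\in M_\eps$ and a set $x^{(n)}$ of $k-n$ points such that $\Phi_n(y)=\exp_p(y)\cup x^{(n)}$ defines a continuous map $\Phi_n:Y_n\to\cS$.
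\end{proposition}

\begin{proof}
Since $N\ge2$, for small $\eps$ we have $n\le k$, and $R$ is in the range of Lemma~\ref{lem:room}. Apply that lemma to a maximum point $x^*$ of $\Psi$. Let
\[
j=\max\big\{n,\#(x^*\cap B(p,R))\big\}\le\eps^{-2+\delta}.
\]
Remove $j$ points of $x^*$, including all those in $B(p,R)$, and add $j-n$ points of $S$. This defines $x^{(n)}$. For $y\in Y_n$, the configuration $\Phi_n(y)$ is obtained from $x^*$ by moving $j$ points to isolated positions. By Proposition~\ref{prop:move},
\[
\Psi(\Phi_n(y))\ge\max\Psi-T^C\eps^\delta\ge\max\Psi-\gamma/2 .\qedhere
\]
\end{proof}

The labellings of a configuration form a principal $\Sigma_k$-bundle over $\cC_k^\circ$. Let $\Lambda:\cC_k^\circ\to B\Sigma_k$ classify it. The set $x^{(n)}$ does not depend on $y$, so $\Lambda\circ\Phi_n$ is homotopic to the composition $Y_n\to B\Sigma_n\to B\Sigma_k$, in which the first map classifies the labellings of $Y_n$. We can now count solutions.

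\begin{proof}[Proof of Theorem~\ref{thm:main}]
The ball $B_{\kappa R}$ contains $\nu\ge c\eps^{-2+\delta}$ disjoint balls $B(y_l,4\rho)$, where we may take $2\nu\le\eps^{-2+\delta}$. Placing two points $y_l\pm2\rho\theta_l$ in each of them, with $\theta_l\in S^{N-1}$, and applying $\Phi_{2\nu}$, we obtain a map
\[
\Phi:(\R P^{N-1})^\nu\longrightarrow\cS .
\]
Let $e_l\in H^1((\R P^{N-1})^\nu;\F)$ be the class of the double cover of the $l$-th factor.

If an open set $O$ is contractible in $\cC_k^\circ$, its configurations can be labelled continuously. Selecting in each pair the point with the smaller label trivializes all these double covers over $\Phi^{-1}(O)$, so every $e_l$ vanishes there. Since $\prod_le_l^{N-1}\ne0$, it follows that $\cat_{\cC_k^\circ}(\cS)>(N-1)\nu$. By Theorem~\ref{thm:LSM}, $\Psi$ has at least $c\eps^{-2+\delta}$ critical points.

This holds for each of the $\eps^{-N+o(1)}$ integers $k$ satisfying \eqref{eq:k}. Proposition~\ref{prop:crit} therefore gives at least $\eps^{-N-2+\delta+o(1)}$ distinct solutions. As $\delta$ is arbitrary, the first assertion follows.

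Now assume that all solutions are nondegenerate. Fix one $k$ and take $\delta=1$. The critical points of $\Psi$ are nondegenerate by Proposition~\ref{prop:crit}, so we may choose $t$ to be a regular value. By Theorem~\ref{thm:LSM}, it suffices to bound from below the rank of
\[
\Lambda_*:H_*(\cS;\F)\to H_*(B\Sigma_k;\F).
\]

For a sequence $\mathbf i=(i_1,\dots,i_h)$ with $1\le i_1\le\dots\le i_h\le N-1$, we define a closed manifold $\mathcal P_{\mathbf i}$ of configurations of $2^h$ points in $\R^N$. For $h=0$ it consists of the single configuration $\{0\}$. For $\mathbf i=(i_1,\mathbf i')$ it is $S^{i_1}\times_{\mathbb Z_2}(\mathcal P_{\mathbf i'}\times\mathcal P_{\mathbf i'})$, where $S^{i_1}\subset\R^N$ and $[\theta,y,y']$ stands for
\[
(y+2^h\rho\,\theta)\cup(y'-2^h\rho\,\theta).
\]
By induction, these configurations lie within distance $(2^{h+1}-2)\rho$ of the origin, their mutual distances are at least $4\rho$, and $\mathcal P_{\mathbf i}$ represents $Q_{i_1}\cdots Q_{i_h}\iota$.

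Let $\ell=\lfloor|\log\eps|/(4N)\rfloor$, so that $4^\ell\le\eps^{-1/(2N)}$. The number of sequences $\mathbf i$ with $1\le h\le\ell$ is
\[
d=\binom{\ell+N-1}{N-1}-1 .
\]
Consider a monomial $\xi$ in the corresponding $d$ generators, with all exponents less than $2^\ell$. It is represented by a product of at most $d\,2^\ell$ manifolds $\mathcal P_{\mathbf i}$, which we center along a line at spacing $2^{\ell+2}\rho$. This uses $n\le d\,4^\ell\le\eps^{-1}$ points, inside a ball of radius $Cd\,4^\ell\rho<\kappa R$. We thus obtain a cycle in $Y_n$, which $\Lambda\circ\Phi_n$ maps to $\xi\,\iota^{k-n}$.

By Theorem~\ref{thm:Nak}, these $2^{\ell d}$ classes are linearly independent. Since $\ell d\ge\ell^N/(N-1)!$, the second assertion follows.
\end{proof}

\section{The remaining volumes}\label{sec:rest}

Theorem~\ref{thm:main} leaves out the fractions $m\in[\Theta_N,1-\Theta_N]$. This interval is empty for $N\le4$. No packing of $\R^5$ with density above $\frac12$ is known, and none exists for $N\ge6$, by Blichfeldt's bound $\Theta_N\le\frac{N+2}2\,2^{-N/2}$ (see \cite{CS}). Droplets with a common multiplier have nearly the same radius, so these volumes require a different building block. They can be reached on some manifolds.

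\begin{corollary}
Suppose that $(M,g)$ admits a Riemannian submersion with minimal fibers onto a manifold of dimension $N'\in\{2,3,4\}$. Then, for every $V\in\left]0,\vol_g(M)\right[$ and $\delta>0$, Problem \eqref{eq:P} has at least $\eps^{-N'-2+\delta}$ solutions when $\eps$ is small.
\end{corollary}

\begin{proof}
The fibers have constant volume, and the pullback commutes with the Laplacian. So the solutions given by Corollary~\ref{cor:all} on the base pull back to distinct solutions on $M$ with the same mean value.
\end{proof}

For a general metric, $N\ge5$ and $m\in[\Theta_N,1-\Theta_N]$, we do not know whether the number of solutions must tend to infinity. We also do not claim that the rates in Theorem~\ref{thm:main} are optimal: the gain $\eps^{-2}$ over $\eps^{-N}$ is limited by the curvature error in Proposition~\ref{prop:move}. Finally, the energy of our solutions diverges as $\eps\to0$, so they do not produce hypersurfaces of constant mean curvature in the limit.

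\end{document}
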